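\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\argmax}{argmax}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title[Generic convergence of the EM algorithm]{Generic convergence of the EM algorithm to local maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the EM algorithm for mixtures of $K$ Gaussians in $\R^d$ with $n\geq K(d+1)(d+2)$ observations. We prove that for almost every sample and almost every starting point, either the likelihood tends to infinity, or the iterates converge linearly to a non-degenerate local maximum with $K$ distinct components of positive weight. With known or regularized covariances they converge linearly to a local maximum without the first alternative. One ingredient is that every analytic EM algorithm avoids strict saddle points from almost every start, even when its Jacobian is singular everywhere. For mixtures with a common unknown variance, a degenerate saddle point attracts an open set of starts for almost every sample.

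\vspace{.1cm}
\noindent{\bf Keywords.}
EM algorithm $\cdot$ Gaussian mixtures $\cdot$ saddle points $\cdot$ linear convergence $\cdot$ transversality $\cdot$ Bregman divergence

\vspace{.1cm}
\noindent{\bf AMS Classification} 65K05 $\cdot$ 62H30 $\cdot$ 62F10 $\cdot$ 37D10
\end{abstract}

\maketitle

\section{Introduction}

Given a log-likelihood $\ell$ on a parameter space $\Theta$, and the conditional expectation $Q(\theta'|\theta)$ of the complete data log-likelihood, the EM algorithm \cite{DLR} generates the sequence
\begin{equation}\label{em}
\theta^{t+1}=T(\theta^t),\qquad T(\theta)=\argmax_{\theta'\in\Theta}Q(\theta'|\theta).
\end{equation}
The method may be read as alternating projections for the Kullback-Leibler divergence \cite{CT,noll}, and the values $\ell(\theta^t)$ increase. We ask whether the sequence goes to a local maximum, and whether it does so with linear speed, once exceptional samples and exceptional starting points are discarded.

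Both properties are commonly expected, see \cite[Ch.~3]{MK}, but much less has been proved. Wu \cite{wu} gives conditions under which accumulation points are stationary, and Murray \cite{murray} shows that they may be saddle points. Noll \cite{noll} obtains convergence for compact definable parameter sets, with speed $O(t^{-\rho})$ in the sub-analytic case. He leaves the nature of the limit open, and observes that linear speed is hard to certify, because it depends on transversality at a point which is not known in advance. Linear convergence to a maximizer is known for starts near a regular maximizer \cite{RW,BWY,ZLS}, and global results exist for special models such as symmetric mixtures of two Gaussians \cite{XHM}. When a mixture has too many components, population EM may be sub-linear \cite{dwivedi}. Recent local results for gradient methods in that regime are in \cite{WCF}.

The usual way to exclude saddle points is the stable manifold theorem \cite{lee}. It was applied to a gradient variant of population EM in \cite{jin}, and to alternating minimization in \cite{LZT}. That argument needs an invertible Jacobian, at least almost everywhere \cite{CJR}. For Gaussian mixtures the Jacobian of $T$ is singular at \emph{every} point, since the M step reproduces the first moments of the sample. We remove the invertibility hypothesis altogether for analytic maps (Theorem \ref{thm_saddle}). As a consequence, every analytic EM algorithm avoids strict saddle points from almost every start. Together with a transversality argument this answers both questions for locally identifiable models (Theorem \ref{thm_regular}).

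Mixtures are not locally identifiable. Whatever the sample, their likelihood has continua of critical points, obtained by duplicating a component or by adding one of weight zero. Moreover, covariances may degenerate. These obstacles are real. Example \ref{ex_tied} shows that for two Gaussians with a common unknown variance, and for any sample with non-zero skewness, EM converges to a saddle point with speed $1/t$ from an open set of starts.

Our main result, Theorem \ref{thm_main}, is that nothing of this kind happens when each component has its own covariance matrix. Let $K$ and $d$ be arbitrary and $n\geq K(d+1)(d+2)$. \emph{For almost every sample in $(\R^d)^n$ and almost every start, either the likelihood tends to infinity, or EM converges linearly to a non-degenerate local maximum with $K$ distinct components of positive weight.} The statement on the speed holds for every start. The theorem applies with probability one to a sample from any law with a density, so the model may be wrong and $K$ may be too large. The first alternative is the well-known collapse of a covariance, which has a domain of attraction \cite{BC} and cannot be omitted. It disappears when covariances are known, or are regularized by adding $\varepsilon I$. In these cases EM converges linearly to a local maximum from almost every start.

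The proof follows each component separately. Whatever its weight, a component climbs the gradient function of Lindsay \cite{lindsay}. Components can merge or vanish stably only at a maximum of that function, and for unregularized Gaussians with unknown covariances its Hessian is never negative definite. The role of this Hessian at a duplicated component was recognized in \cite{FAA}.

Section \ref{sect_prep} collects preliminaries. Saddle points are treated in Section \ref{sect_saddle}, and generic samples in Section \ref{sect_generic}. Section \ref{sect_mix} analyzes Gaussian mixtures, and the main theorem is proved in Section \ref{sect_conv}. Section \ref{sect_examples} contains examples which delimit it.

\section{Preparation}\label{sect_prep}

Manifolds are real analytic and second countable. A set is \emph{null} if it has Lebesgue measure zero in every chart. Linear convergence means $|\theta^t-\theta^*|=O(\rho^t)$ for some $\rho<1$. A critical point is \emph{non-degenerate} if its Hessian is invertible, and a \emph{strict saddle} if its Hessian has a positive eigenvalue.

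\subsection{Analytic EM algorithms}

\begin{definition}\label{def_em}
{\bf (Analytic EM algorithm)}.
Let $\Theta$ be a connected manifold, let $\ell$ and $Q$ be analytic on $\Theta$ and $\Theta\times\Theta$, and let $T:\Theta\to\Theta$ be continuous. We call $T$ an analytic EM algorithm for $\ell$ if for every $\theta$
\begin{itemize}
\item[(i)] the function $\ell-Q(\cdot|\theta)$ attains its minimum at $\theta$;
\item[(ii)] $T(\theta)$ is the only global maximizer of $Q(\cdot|\theta)$, and it is non-degenerate.
\end{itemize}
\end{definition}

For a missing data problem, (i) is Jensen's inequality. The implicit function theorem shows that $T$ is analytic. We have $\ell(T(\theta))\geq\ell(\theta)$, with equality only if $T(\theta)=\theta$. The following is from \cite{DLR}.

\begin{lemma}\label{lem_dlr}
A fixed point $\theta^*$ of $T$ is a critical point of $\ell$, and the eigenvalues of $T'(\theta^*)$ are real and non-negative. The numbers of eigenvalues below, equal to and above $1$ are the numbers of negative, zero and positive eigenvalues of $\nabla^2\ell(\theta^*)$.
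\end{lemma}

\begin{proof}
In a chart, (i) and (ii) give $\nabla\ell(\theta)=\nabla_1Q(\theta|\theta)$ and $\nabla_1Q(T(\theta)|\theta)=0$. Hence $\theta^*$ is critical. Put $J=-\nabla^2_{11}Q(\theta^*|\theta^*)\succ0$. Differentiating both identities gives $T'(\theta^*)=J^{-1}(J+\nabla^2\ell(\theta^*))$. This is similar to $I+J^{-1/2}\nabla^2\ell(\theta^*)J^{-1/2}$, which is positive semi-definite by (i).
\end{proof}

\subsection{Speed of convergence}
We need a version of a standard fact on hyperbolic fixed points in which the linear part drifts slowly.

\begin{lemma}\label{lem_speed}
Let the matrices $A_t$ lie in a compact set of matrices without eigenvalues of modulus one, and let $A_{t+1}-A_t\to0$. If $y_t\to0$ and $y_{t+1}=A_ty_t+o(|y_t|)$, then $y_t\to0$ linearly.
\end{lemma}

\begin{proof}
Put $M_t=\sup_{s\geq t}|y_s|$. It suffices to find $N$ with $M_{t+N}\leq M_t/2$ for all $t\geq N$. If there is none, choose $t_N\geq N$ and $s_N\geq t_N+N$ with $|y_{s_N}|>M_{t_N}/2$. The vectors $y_{s_N+j}/|y_{s_N}|$, $j\geq-N$, have norm at most $2$. Along a diagonal subsequence they converge to vectors $z_j$, $j\in\mathbb Z$, and $A_{s_N}\to A$. Then $z_{j+1}=Az_j$ and $|z_0|=1$. But a bounded two-sided orbit of a matrix without eigenvalues of modulus one is zero.
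\end{proof}

\section{Saddle points}\label{sect_saddle}

In order to include limits on the boundary, we let $\Theta$ be an open subset of a manifold $\widetilde\Theta$.

\begin{definition}
{\bf (Unstable fixed point)}.
A point $\theta^*$ in the closure of $\Theta$ is an unstable fixed point of $T:\Theta\to\Theta$ if $T$ has a $C^1$ extension to a neighborhood of $\theta^*$ in $\widetilde\Theta$ which fixes $\theta^*$, and whose derivative at $\theta^*$ has an eigenvalue of modulus larger than one.
\end{definition}

\begin{theorem}\label{thm_saddle}
{\bf (Avoidance without invertibility)}.
Let $\Theta$ be connected and $T:\Theta\to\Theta$ analytic. Then the set of points whose orbit converges to an unstable fixed point is null.

More generally, let $T=F\circ E$ with analytic maps $E:\Theta\to Z$ and $F:Z\to\Theta$, where $Z$ is a connected manifold. Then the set of $z\in Z$ for which the orbit of $F(z)$ converges to an unstable fixed point is null.
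\end{theorem}

\begin{proof}
The first statement is the case $Z=\Theta$, $F={\rm id}$ of the second.

1) We show that every unstable fixed point $\theta^*$ has an open neighborhood $U$ for which the Borel set
$$
W=\{\theta\in\Theta: T^t(\theta)\in U\mbox{ for all }t\geq0\}
$$
is null. This is the classical cone argument. In a chart let $A=T'(\theta^*)$, and write $v=v^u+v^s$ according to the spectral subspaces of $A$ for the eigenvalues of modulus $>1$ and $\leq1$. There are $1<\lambda'<\lambda$ and a norm $|v|=\max(|v^u|,|v^s|)$ with $|Av^u|\geq\lambda|v^u|$ and $|Av^s|\leq\lambda'|v^s|$. Let $U$ be a ball about $\theta^*$ on which $\|T'-A\|\leq\delta$, where $\lambda'+\delta<\lambda-\delta$. If the difference $v$ of two points of $W$ satisfies $|v^u|>|v^s|$, then so does the difference of their images, and its norm is at least $(\lambda-\delta)|v|$. This cannot continue forever in $U$. Hence $W$ meets each translate of the unstable subspace at most once, and is null by Fubini's theorem.

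Countably many such $U$ cover all unstable fixed points. So it suffices to fix $U$ and $t$, put $\Phi=T^t\circ F$, and prove that $\Phi^{-1}(W)$ is null.

2) The maximal rank of $T^j$ on $\Theta$ does not increase with $j$. It therefore has a constant value $r$ for $j\geq s$, say. The maximal rank of $T^s\circ\Phi$ on $Z$ is also $r$: it is at most that of $T^s$, and at least that of $T^s\circ\Phi\circ E=T^{s+t+1}$. Since $Z$ is connected and the map is analytic, $T^s\circ\Phi$ has rank $r$ outside a null set.

3) Let $z_0\in\Phi^{-1}(W)$ be a point where this rank is $r$, and put $\theta_1=\Phi(z_0)$. By the chain rule $T^s$ has rank at least $r$ at $\theta_1$, hence constant rank $r$ nearby. By the rank theorem, $\theta_1$ has arbitrarily small neighborhoods $V_1\subset\Theta$ such that $M=T^s(V_1)$ is an $r$-dimensional submanifold and $T^s:V_1\to M$ is a surjective submersion. As $\theta_1\in W$, we may also arrange $T^j(V_1)\subset U$ for $0\leq j\leq s$.

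Now a point of $V_1$ which $T^s$ maps into $W$ belongs itself to $W$. So the preimage of $W\cap M$ under a surjective submersion is null, and therefore $W\cap M$ is null in $M$. (For $r=0$ this means that it is empty.)

4) On a neighborhood $V_0$ of $z_0$ we have $\Phi(V_0)\subset V_1$, and $T^s\circ\Phi:V_0\to M$ is a submersion. Since $T^s(W)\subset W$, it maps $V_0\cap\Phi^{-1}(W)$ into the null set $W\cap M$. Hence $V_0\cap\Phi^{-1}(W)$ is null. Countably many such $V_0$ cover $\Phi^{-1}(W)$ up to the null set of part 2).
\end{proof}

The limit of an EM sequence is a fixed point, so Lemma \ref{lem_dlr} gives the following. There is no condition on the sample, and critical points need not be isolated.

\begin{corollary}\label{cor_saddle}
For every analytic EM algorithm, the set of starting points from which the iterates converge to a strict saddle of $\ell$ is null.
\end{corollary}

\section{Generic samples}\label{sect_generic}

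We next perturb the observations. The dimension count in part 1) below is in the spirit of Sontag \cite{sontag}.

\begin{lemma}\label{lem_generic}
Let $Y\subset\R^d$ be open and connected, $\Lambda$ a manifold of dimension $a$, and $h:\Lambda\times Y\to\R^b$ analytic. Suppose $\langle v,h(\lambda,\cdot)\rangle$ is non-constant for all $\lambda\in\Lambda$ and $v\neq0$. If $n\geq a+b$, then for almost every $x\in Y^n$, zero is a regular value of
$$
\lambda\mapsto H(\lambda,x)=\sum_{i=1}^nh(\lambda,x_i).
$$
In particular, if $b>a$, this map has no zero.
\end{lemma}

\begin{proof}
1) Suppose $\partial_xH(\lambda,x)$ is not surjective. Then for some unit vector $v$ every $x_i$ is a critical point of $g=\langle v,h(\lambda,\cdot)\rangle$. Since $g$ is analytic and non-constant, there are multi-indices $\beta_i\neq0$ with
$$
\partial^{\beta_i}g(x_i)=0,\qquad\nabla\partial^{\beta_i}g(x_i)\neq0,\qquad i=1,\dots,n.
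$$
For fixed $\beta_1,\dots,\beta_n$ these conditions define a submanifold of codimension $n$ in the space of triples $(\lambda,v,x)$. Its dimension is $a+b-1+nd-n<nd$, so its projection to $Y^n$ is null. There are countably many choices of the $\beta_i$. Thus for almost every $x$, the derivative $\partial_xH(\lambda,x)$ is surjective for all $\lambda$.

2) On the open set where $\partial_xH$ is surjective, the zeros of $H$ form a manifold. By Sard's theorem almost every $x$ is a regular value of its projection to $Y^n$. For such $x$, the derivative $\partial_\lambda H$ is surjective at all points $(\lambda,x)$ of this manifold.
\end{proof}

We call a family of positive densities $p_\theta$ on $Y$ \emph{locally identifiable} if no score $\partial_v\log p_\theta$, $v\neq0$, is constant on $Y$. As scores have mean zero under the usual regularity conditions, this says that the Fisher information is positive definite.

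\begin{theorem}\label{thm_regular}
{\bf (Locally identifiable models)}.
Let $p_\theta$ be locally identifiable, and assume one of the following.
\begin{itemize}
\item[(i)] $Y\subset\R^d$ is open and connected, $p_\theta(y)$ is analytic in $(\theta,y)$, and $\ell(\theta)=\frac1n\sum_i\log p_\theta(x_i)$ with $n\geq2\dim\Theta$.
\item[(ii)] $Y$ is finite, $p_\theta$ is analytic in $\theta$, and $\ell(\theta)=\sum_y\hat p(y)\log p_\theta(y)$.
\end{itemize}
Then for almost every sample $x$, respectively almost every distribution $\hat p$, the following holds for any analytic EM algorithm for $\ell$. Every sequence \eqref{em} with an accumulation point in $\Theta$ converges linearly. For almost every start producing such a sequence, the limit is a non-degenerate local maximum.
\end{theorem}

\begin{proof}
For almost all data, all critical points of $\ell$ are non-degenerate. In case (i) this is Lemma \ref{lem_generic} with $h=\nabla_\theta\log p_\theta$, applied in countably many charts. In case (ii) the derivative of $\nabla\ell$ with respect to $\hat p$ along the simplex is surjective by local identifiability, and part 2) of the same proof applies.

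Let $\theta^*$ be an accumulation point. The values $\ell(\theta^t)$ converge, so every accumulation point $\bar\theta$ satisfies $\ell(T(\bar\theta))=\ell(\bar\theta)$. It is therefore fixed and critical. Choose a compact ball $B$ about $\theta^*$ without other critical points, and an open ball $B'\subset B$ about $\theta^*$ with $T(B')\subset B$. The sequence visits $B\setminus B'$ only finitely often. Hence it eventually stays in $B'$, and converges to $\theta^*$. The speed follows from Lemmas \ref{lem_dlr} and \ref{lem_speed}, and the last claim from Corollary \ref{cor_saddle}.
\end{proof}

\section{Gaussian mixtures}\label{sect_mix}

\subsection{Exposition of the method}
Let $x_1,\dots,x_n$ affinely span $\R^d$. Let $\Pi$ be one of the following maps on symmetric matrices:
$$
\Pi(C)=C,\qquad\Pi(C)=\diag(C),\qquad\Pi(C)=\tfrac1d(\tr C)I,\qquad\Pi(C)=0.
$$
They correspond to full, diagonal, spherical and known covariances. Each is an order preserving orthogonal projection onto a subspace $\cS$. Fix $\varepsilon\geq0$, with $\varepsilon>0$ if $\Pi=0$. A component has a mean $\mu\in\R^d$ and a positive definite covariance $\Sigma\in\varepsilon I+\cS$. With $\mathcal N$ the Gaussian density, put
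$$
\varphi(x)=\mathcal N(x;\mu,\Sigma)\,e^{-\frac\varepsilon2\tr\Sigma^{-1}}.
$$
For weights $\pi_k$ and components $\varphi_k$, $k=1,\dots,K$, let
$$
p_i=\sum_k\pi_k\varphi_k(x_i),\qquad\ell=\frac1n\sum_i\log p_i.
$$
The E step computes the responsibilities $r_{ik}=\pi_k\varphi_k(x_i)/p_i$. The M step sets $\pi_k^+=\frac1n\sum_ir_{ik}$ and, with $w_i=r_{ik}/(n\pi_k^+)$, replaces the $k$th component by
\begin{equation}\label{mstep}
\mu^+=\sum_iw_ix_i,\qquad\Sigma^+=\Pi(C)+\varepsilon I,\qquad\mbox{where }\;C=\sum_iw_i(x_i-\mu^+)(x_i-\mu^+)^T.
\end{equation}
For $\varepsilon=0$ this is classical EM. For $\varepsilon>0$ and $\Pi\neq0$ it is the customary regularization of the covariances, and $\ell$ is the objective which that algorithm increases. For $\Pi=0$ it is classical EM with known covariance $\varepsilon I$, and $\ell$ is the log-likelihood up to a constant.

We use natural parameters. Let $q=d+\dim\cS$ and
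$$
\tau(x)=\big(x,\Pi(xx^T+\varepsilon I)\big),\qquad\eta=\big(\Sigma^{-1}\mu,-\tfrac12\Pi(\Sigma^{-1})\big),
$$
both in $\R^d\times\cS\cong\R^q$. Up to a factor independent of $\eta$, we have $\varphi_\eta(x)=\exp(\langle\eta,\tau(x)\rangle-f(\eta))$. Here $f$ is the Gaussian log-normalizer. It is analytic on an open convex set $\cH$, with $\nabla f(\eta)=(\mu,\Pi(\Sigma+\mu\mu^T))$ and $\nabla^2f\succ0$, and the upper left $d\times d$ block of $\nabla^2f(\eta)$ is $\Sigma$. Its Bregman divergence
$$
D(\eta,\eta^+)=f(\eta)-f(\eta^+)-\langle\nabla f(\eta^+),\eta-\eta^+\rangle
$$
is the Kullback-Leibler divergence of the two Gaussians. With $|z|_\Sigma^2=z^T\Sigma^{-1}z$ and $\lambda_j$ the eigenvalues of $\Sigma^{-1}\Sigma^+$,
\begin{equation}\label{kl}
2D(\eta,\eta^+)=|\mu^+-\mu|_\Sigma^2+\sum_j(\lambda_j-1-\log\lambda_j).
\end{equation}

Let $\Theta$ be the set of $\theta=(\pi,\eta_1,\dots,\eta_K)$ with $\pi$ in the open simplex and $\eta_k\in\cH$, and let $\overline\Theta$ be the same set with the closed simplex. The above map $T$ is an analytic EM algorithm on $\Theta$. For $m$ components we write $\Theta_m,\ell_m,T_m$. Note that \eqref{mstep} reads $\nabla f(\eta^+)=\sum_iw_i\tau(x_i)$. Hence $\sum_k\pi_k^+\nabla f(\eta_k^+)=\frac1n\sum_i\tau(x_i)$, which is why $T'$ is nowhere invertible.

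\subsection{The gradient function}
For $p\in(0,\infty)^n$ define the gradient function $\Gamma_p$ of \cite{lindsay}, and a map $S_p:\cH\to\cH$, by
$$
\Gamma_p(\eta)=\frac1n\sum_i\frac{\varphi_\eta(x_i)}{p_i},\qquad
w_i(\eta)=\frac{\varphi_\eta(x_i)}{np_i\Gamma_p(\eta)},\qquad
\nabla f(S_p(\eta))=\sum_iw_i(\eta)\tau(x_i).
$$
Then $T$ takes the form
\begin{equation}\label{T}
\pi_k^+=\pi_k\Gamma_p(\eta_k),\qquad\eta_k^+=S_p(\eta_k),\qquad p=p(\theta).
\end{equation}
This extends $T$ analytically to a neighborhood of $\overline\Theta$ in $\widetilde\Theta=\{\sum_k\pi_k=1\}\times\cH^K$.

For $\eta^+=S_p(\eta)$ we have $\sum_iw_i(\eta)\log(\varphi_{\eta^+}/\varphi_\eta)(x_i)=D(\eta,\eta^+)$. Jensen's inequality therefore gives
\begin{equation}\label{climb}
\Gamma_p(S_p(\eta))\geq\Gamma_p(\eta)\,e^{D(\eta,S_p(\eta))}
\end{equation}
and, for $\theta\in\overline\Theta$,
\begin{equation}\label{gain}
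\ell(T(\theta))-\ell(\theta)\geq\sum_{\pi_k>0}\pi_k^+\log\frac{\pi_k^+}{\pi_k}+\sum_{\pi_k>0}\pi_k^+D(\eta_k,\eta_k^+).
\end{equation}
Both sums are non-negative. Moreover, $S_p$ is an analytic EM algorithm for $\log\Gamma_p$, with $Q(\eta'|\eta)=\sum_iw_i(\eta)\log\varphi_{\eta'}(x_i)$, so Lemma \ref{lem_dlr} applies to it. Since $\nabla\log\Gamma_p=\nabla f\circ S_p-\nabla f$, its fixed points are exactly the critical points of $\Gamma_p$.

\begin{lemma}\label{lem_nomax}
If $\varepsilon=0$, then $\nabla^2\Gamma_p$ is not negative definite at any critical point of $\Gamma_p$.
\end{lemma}

\begin{proof}
At a critical point $\eta$, the matrix $\nabla^2\Gamma_p(\eta)/\Gamma_p(\eta)$ is the covariance of $\tau$ under the weights $w_i(\eta)$, minus $\nabla^2f(\eta)$. Its upper left block is $C-\Sigma$. As $\eta$ is fixed by $S_p$, we have $\Sigma=\Pi(C)$. Since $\Pi\neq0$ preserves the trace, this block has trace zero.
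\end{proof}

\subsection{Compactness}
A component could conceivably collapse while its weight tends to zero fast enough to keep the likelihood bounded. We rule this out.

\begin{proposition}\label{prop_compact}
Let $\theta^0\in\Theta$. If $\ell(\theta^t)$ is bounded above, which is always the case when $\varepsilon>0$, then the $\theta^t$ stay in a compact subset of $\overline\Theta$.
\end{proposition}

\begin{proof}
By \eqref{mstep}, means and covariances are bounded, and $\Sigma_k^t\succeq\varepsilon I$ for $t\geq1$. This settles the case $\varepsilon>0$. Let $\varepsilon=0$. We have to bound $\det\Sigma_k^t$ from below. Since $(\Sigma^+)^{-1}\in\cS$, any output of \eqref{mstep} satisfies
\begin{equation}\label{maha}
\sum_iw_i|x_i-\mu^+|^2_{\Sigma^+}=\tr\big((\Sigma^+)^{-1}C\big)=d.
\end{equation}

1) Suppose $r_{ik}\geq\delta$. Then $\pi_k^+\geq\delta/n$ and $w_i\geq\delta/n$, so that $|x_i-\mu_k^+|^2_{\Sigma_k^+}\leq dn/\delta$. For each $i$ this holds for some $k$ with $\delta=1/K$. As $\Sigma_k^+$ is bounded, the $p_i^t$ are bounded away from zero. As $\ell(\theta^t)$ is bounded above, there are constants with $0<c_1\leq p_i^t\leq c_2$ for all $i,t$.

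2) We claim that $p_i^{t+1}/p_i^t\to1$. Fix $\delta>0$, and consider the triples $(t,i,k)$ with $r_{ik}^t\geq\delta$. The left side of \eqref{gain} tends to zero and $\pi_k^{t+1}\geq\delta/n$. So along these triples $\pi_k^{t+1}/\pi_k^t\to1$ and $D(\eta_k^t,\eta_k^{t+1})\to0$. Take affine coordinates in which the new component is standard normal. Then $x_i$ is bounded by part 1), and the old component tends to the standard normal by \eqref{kl}. Hence $\varphi_k^{t+1}(x_i)/\varphi_k^t(x_i)\to1$, and
$$
\frac{p_i^{t+1}}{p_i^t}=\sum_kr_{ik}^t\,\frac{\pi_k^{t+1}\varphi_k^{t+1}(x_i)}{\pi_k^t\varphi_k^t(x_i)}\geq1-K\delta-o(1).
$$
Thus each of the $n$ ratios has lower limit at least one. Their product tends to one, and the claim follows.

3) There are $\delta_0,c_0>0$ such that for $p\in[c_1,c_2]^n$,
\begin{equation}\label{slow}
D(\eta,S_p(\eta))\leq\delta_0\quad\Longrightarrow\quad\Sigma\succeq c_0I.
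\end{equation}
Indeed, by \eqref{kl} we can choose $\delta_0$ so that the hypothesis implies $\frac12\Sigma\preceq\Sigma^+\preceq2\Sigma$ and $|\mu^+-\mu|_\Sigma\leq1$. Put $z_i=|x_i-\mu|_\Sigma$. By \eqref{maha} some index $j$ has $z_j\leq\sqrt{2d}+1$. Therefore $w_i\leq w_i/w_j\leq c_3e^{-z_i^2/2}$ for all $i$, with $c_3$ depending only on $c_1,c_2,d$. Now
$$
C=\tfrac12\sum_{i,j}w_iw_j(x_i-x_j)(x_i-x_j)^T,\qquad(x_i-x_j)(x_i-x_j)^T\preceq(z_i+z_j)^2\Sigma.
$$
So there is $R$, depending only on $c_3$ and $n$, such that the pairs with $\max(z_i,z_j)>R$ contribute at most $\frac14\Sigma$ to $C$. Let $J=\{i:z_i\leq R\}$ and $A_J=\sum_{i,j\in J}(x_i-x_j)(x_i-x_j)^T$. Then $C\preceq A_J+\frac14\Sigma$ and $A_J\preceq4R^2n^2\Sigma$. Applying $\Pi$, which fixes $\Sigma$, and using $\Pi(C)=\Sigma^+\succeq\frac12\Sigma$, we get
$$
\tfrac14\Sigma\preceq\Pi(A_J)\preceq4R^2n^2\Sigma.
$$
Thus $\Pi(A_J)$ is positive definite. There are only finitely many sets $J$, and \eqref{slow} follows.

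4) Choose $c_4\geq2$ such that $\Gamma_p(\eta)\leq c_4$ whenever $p\in[c_1,c_2]^n$ and $\Sigma\succeq c_0I$. Fix $k$, and put $\gamma_t=\Gamma_{p^t}(\eta_k^t)=\pi_k^{t+1}/\pi_k^t$. If $\gamma_t>c_4$ for some large $t$, then \eqref{slow}, \eqref{climb} and part 2) give
$$
\gamma_{t+1}\geq\gamma_t\,e^{\delta_0}\min_i\frac{p_i^t}{p_i^{t+1}}\geq\gamma_t.
$$
By induction the weight $\pi_k$ doubles at every later step, which is impossible. So $\gamma_t$ is bounded. On the other hand, by \eqref{maha} some $x_i$ has $|x_i-\mu_k^t|^2_{\Sigma_k^t}\leq d$ for $t\geq1$. Hence $\gamma_t\geq c_5(\det\Sigma_k^t)^{-1/2}$ with a constant $c_5>0$, and the proof is complete.
\end{proof}

\subsection{Regular samples}
The mixing measure of $\theta$ is $G_\theta=\sum_k\pi_k\delta_{\eta_k}$. A mixing measure $G=\sum_{a=1}^m\omega_a\delta_{\zeta_a}$, with positive weights and distinct atoms, has the density $p_G=\sum_a\omega_a\varphi_{\zeta_a}$. We write $\Gamma_G,S_G$ for $\Gamma_p,S_p$ with $p_i=p_G(x_i)$. Note that $\sum_a\omega_a\Gamma_G(\zeta_a)=1$. We call $G$ \emph{critical} if
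$$
\Gamma_G(\zeta_a)=1,\qquad\nabla\Gamma_G(\zeta_a)=0,\qquad a=1,\dots,m.
$$
Equivalently, $(\omega,\zeta)$ is a critical point of $\ell_m$, or again a fixed point of $T_m$.

\begin{definition}\label{def_regular}
{\bf (Regular sample)}.
A sample which affinely spans $\R^d$ is regular if every critical $G$ with $m\leq K$ atoms has the following properties.
\begin{itemize}
\item[(R1)] $(\omega,\zeta)$ is a non-degenerate critical point of $\ell_m$.
\item[(R2)] If $m<K$, all critical points of $\Gamma_G$ are non-degenerate.
\item[(R3)] If $m<K$, the atoms of $G$ are the only critical points of $\Gamma_G$ with $\Gamma_G=1$.
\end{itemize}
\end{definition}

\begin{proposition}\label{prop_regular}
If $n\geq2K(q+1)$, then almost every sample is regular.
\end{proposition}

\begin{proof}
Almost every sample affinely spans $\R^d$. We apply Lemma \ref{lem_generic} finitely many times, always with $a,b\leq K(q+1)-1$. Fix $m$, let $\Lambda_m\subset\Theta_m$ be the open set where the atoms are distinct, and put $P=\dim\Lambda_m=m(q+1)-1$. Let $V$ be the space of polynomials spanned by $1$ and the coordinates of $\tau$. Observe that $\langle u,\tau\rangle$ is non-constant for $u\neq0$.

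1) If $\zeta_1,\dots,\zeta_j$ are distinct and $g_1,\dots,g_j$ are polynomials with $\sum_ag_a\varphi_{\zeta_a}=0$, then all $g_a$ vanish. To see this, restrict to a line on which the non-zero $g_a$ stay non-zero and all differences $\langle\zeta_a-\zeta_{a'},\tau\rangle$ stay non-constant. At one end of this line the $\varphi_{\zeta_a}$ are ordered by growth, with exponentially large ratios. The dominant term with $g_a\neq0$ cannot be cancelled.

2) Let $h_0$ be the gradient of $\log p_G(x)$ with respect to $(\omega,\zeta)\in\Lambda_m$. A linear combination of its coordinates has the form
\begin{equation}\label{score}
\frac1{p_G}\sum_a\Big(u_a+\omega_a\langle v_a,\tau-\nabla f(\zeta_a)\rangle\Big)\varphi_{\zeta_a},\qquad\sum_au_a=0.
\end{equation}
The coefficients of the $\varphi_{\zeta_a}$ belong to $V$. If \eqref{score} equals a constant $c$, then part 1) gives $v_a=0$ and $u_a=c\omega_a$. Hence $c=0$ and the combination is trivial. Lemma \ref{lem_generic} yields (R1).

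3) From now on let $m<K$. Take as parameters the pairs $(G,\eta)$ with $\eta$ not an atom, and consider
$$
h_1=\nabla_\eta\varphi_\eta/p_G=(\tau-\nabla f(\eta))\varphi_\eta/p_G,\qquad h_2=\varphi_\eta/p_G-1.
$$
If a combination of the coordinates of $(h_0,h_1,h_2)$ is constant, then the coefficient of $\varphi_\eta$ vanishes by part 1). So $h_1$ and $h_2$ do not occur in it, and it is trivial by part 2). For $h=(h_0,h_1,h_2)$ we have $a=P+q$ and $b=a+1$. The lemma shows that there are no zeros, which is (R3). For $h=(h_0,h_1)$ it shows that zero is a regular value of $(G,\eta)\mapsto(\nabla\ell_m(G),\nabla\Gamma_G(\eta))$. The Jacobian of this map is block triangular, with $\nabla^2\Gamma_G(\eta)$ as a diagonal block. This proves (R2) away from the atoms.

4) It remains to exclude $\nabla^2\Gamma_G(\zeta_1)v=0$ for a critical $G$ and a unit vector $v$. For $u\in\R^q$ we have
$$
\langle u,\nabla^2_\eta\varphi_\eta\,v\rangle\big|_{\eta=\zeta_1}=g_{u,v}\,\varphi_{\zeta_1},
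$$
where the polynomial $g_{u,v}$ is congruent to $\langle u,\tau\rangle\langle v,\tau\rangle$ modulo $V$. We bound the rank of the linear map $u\mapsto g_{u,v}\bmod V$ from below.

If $\langle v,\tau\rangle$ has degree two, the product has degree at least three for $u\neq0$, so the rank is $q$. These $v$ form an open subset of a sphere of dimension $q-1$.

Otherwise $v=(v_1,0)$ lies in a sphere of dimension $d-1$. An element of the kernel then has the form $u=(u_1,0)$ with $u_1v_1^T+v_1u_1^T\in\cS$. As $u_1\mapsto u_1v_1^T+v_1u_1^T$ is injective, the kernel has dimension at most $\dim\cS$. So the rank is at least $d$.

In both cases $v$ ranges over a manifold of some dimension $j-1$, where $j\leq q$, and the rank is at least $j$. This manifold is covered by finitely many open sets, on each of which there are $j$ fixed coordinate vectors $u$ whose $g_{u,v}$ are independent modulo $V$. On such a set take $(G,v)$ as parameters, and let $h$ consist of $h_0$ and these $j$ functions $g_{u,v}\varphi_{\zeta_1}/p_G$. In a constant combination, the coefficient of $\varphi_{\zeta_1}$ contributed by the new functions must lie in $V$, by part 1) and \eqref{score}. So they do not occur, and the combination is trivial by part 2). Here $a=P+j-1$ and $b=P+j$. By the lemma there are no zeros for almost every sample, whereas a pair $(G,v)$ as above would be one.
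\end{proof}

\section{Convergence}\label{sect_conv}

We can now prove the main result. For full covariances $2K(q+1)=K(d+1)(d+2)$.

\begin{theorem}\label{thm_main}
{\bf (Generic convergence for Gaussian mixtures)}.
Let $n\geq2K(q+1)$. For every regular sample, hence for almost every sample, the following holds.
\begin{itemize}
\item[(a)] For every $\theta^0\in\Theta$, either $\ell(\theta^t)\to\infty$, or $\theta^t$ converges linearly to some $\theta^*\in\overline\Theta$. The first alternative requires $\varepsilon=0$ and implies $\min_k\det\Sigma_k^t\to0$.
\item[(b)] For almost every $\theta^0$ for which the second alternative holds, $\theta^*$ is a local maximum of $\ell$ on $\overline\Theta$.
\item[(c)] If $\varepsilon=0$, then for almost every such $\theta^0$ the limit has $K$ distinct components with positive weights, and $\nabla^2\ell(\theta^*)\prec0$.
\end{itemize}
Statements {\rm(b)} and {\rm(c)} also hold when EM is started with an M step from almost every matrix of responsibilities.
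\end{theorem}

\begin{proof}
If $\ell(\theta^t)\to\infty$, then $\varepsilon=0$ and $\min_k\det\Sigma_k^t\to0$, because the $\varphi_k$ are uniformly bounded as long as the determinants are bounded below. So assume that $\ell(\theta^t)$ is bounded. By Proposition \ref{prop_compact} the sequence stays in a compact subset of $\overline\Theta$. We will use that a sequence in a compact metric space whose steps tend to zero has a connected set of accumulation points. In particular it converges if that set is countable.

1) \emph{The mixing measures converge.} An accumulation point $\bar\theta$ satisfies $\ell(T(\bar\theta))=\ell(\bar\theta)$. By \eqref{gain}, $T$ changes neither its weights nor its components of positive weight. Hence $G_{\bar\theta}$ is critical, and $G_{T(\bar\theta)}=G_{\bar\theta}$. By compactness the steps of the sequence $G_{\theta^t}$ tend to zero, in a metric for weak convergence. By (R1) the critical measures with at most $K$ atoms are countable. Therefore $G_{\theta^t}$ converges to a critical measure
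$$
G^*=\sum_{a=1}^m\omega_a^*\delta_{\zeta_a^*},
$$
and $p^t\to p^*$. We write $\Gamma^*,S^*$ for $\Gamma_{G^*},S_{G^*}$.

2) \emph{Each $\eta_k^t$ converges to a critical point $\eta_k^*$ of $\Gamma^*$.} If $m=K$, the accumulation points of $\theta^t$ are among the $K!$ labelings of $G^*$. These are fixed points, so the steps tend to zero and $\theta^t$ converges.

Let $m<K$. By (R2), $\Gamma^*$ has finitely many critical points in a compact set containing the $\eta_k^t$. By \eqref{T} we have $\eta_k^{t+1}=S^*(\eta_k^t)+o(1)$. So by \eqref{climb} the numbers $u_t=\Gamma^*(\eta_k^t)$ satisfy
\begin{equation}\label{almost}
u_{t+1}\geq u_t\exp D(\eta_k^t,S^*(\eta_k^t))-o(1).
\end{equation}
We use a familiar argument for perturbed ascent methods; cf.\ \cite{benaim}. Suppose $u_t$ does not converge. Choose $\liminf u_t<c<c'<\limsup u_t$ such that $[c,c']$ contains none of the finitely many critical values. When $u_t\in[c,c']$, the divergence in \eqref{almost} is bounded away from zero, so $u_{t+1}>u_t$ for large $t$. When $u_t>c'$, we have $u_{t+1}\geq c$ for large $t$. Thus $u_t\geq c$ eventually, a contradiction.

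Hence $u_t$ converges. Its limit is positive by compactness, so \eqref{almost} gives $D(\eta_k^t,S^*(\eta_k^t))\to0$. The steps of $\eta_k^t$ therefore tend to zero and its accumulation points are critical, which proves the claim.

3) Let $I_a=\{k:\eta_k^*=\zeta_a^*\}$ for $a=1,\dots,m$, and let $I_0$ contain the remaining indices. The total weight of $I_a$ tends to $\omega_a^*$, so $I_a\neq\emptyset$, and the total weight of $I_0$ tends to zero. Since $\pi_k^{t+1}/\pi_k^t\to\Gamma^*(\eta_k^*)$ and the weights are positive and bounded, we have $\Gamma^*(\eta_k^*)\leq1$. If $I_0\neq\emptyset$, then $m<K$, and (R3) gives
\begin{equation}\label{ghost}
\Gamma^*(\eta_k^*)<1,\qquad k\in I_0.
\end{equation}

We do not yet know that the weights inside a group $I_a$ converge, and we introduce coordinates which separate them from the other variables. Fix a representative $k(a)\in I_a$. For $k\in I_a$ put
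$$
s=\sum_{j\in I_0}\pi_j,\qquad\omega_a=\frac{\sum_{j\in I_a}\pi_j}{1-s},\qquad\alpha_k=\frac{\pi_k}{(1-s)\omega_a},\qquad\zeta_a=\sum_{j\in I_a}\alpha_j\eta_j.
$$
Let $y=(y_1,y_2,y_3,y_4)$, where
\begin{align*}
y_1&=(\pi_k)_{k\in I_0},&y_2&=(\eta_k-\eta_{k(a)})_{k\in I_a\setminus\{k(a)\},\;1\leq a\leq m},\\
y_3&=(\omega,\zeta)-(\omega^*,\zeta^*),&y_4&=(\eta_k-\eta_k^*)_{k\in I_0}.
\end{align*}
The vector $\alpha$ lies in a compact product $\mathcal A$ of simplices, and $(\alpha,y)$ are analytic coordinates on a neighborhood of $\mathcal A\times\{0\}$ in $\widetilde\Theta$. We have $y^t\to0$. By \eqref{T}, every point of $\mathcal A\times\{0\}$ is fixed by $T$. Hence, uniformly in $\alpha\in\mathcal A$,
\begin{equation}\label{normal}
\alpha^+=\alpha+O(|y|),\qquad y^+=A(\alpha)y+O(|y|^2),
\end{equation}
with $A(\alpha)$ continuous in $\alpha$.

4) \emph{The spectrum of $A(\alpha)$.} For any smooth $g$, Taylor's formula at $\zeta_a$ gives
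\begin{equation}\label{average}
\sum_{k\in I_a}\alpha_kg(\eta_k)=g(\zeta_a)+O(|y|^2).
\end{equation}
Therefore $p$ agrees with the vector of the $m$-component mixture $(\omega,\zeta)$ up to $O(|y_1|+|y|^2)$. In particular $p-p^*=O(|y_1|+|y_3|+|y|^2)$. From \eqref{T} we obtain, for $k\in I_0$,
\begin{align*}
\pi_k^+&=\Gamma^*(\eta_k^*)\,\pi_k+O(|y|^2),\\
\eta_k^+-\eta_k^*&=(S^*)'(\eta_k^*)(\eta_k-\eta_k^*)+O(|y_1|+|y_3|+|y|^2).
\end{align*}
For $k\in I_a$, as the same map $S_p$ is applied to both components,
$$
\eta_k^+-\eta_{k(a)}^+=(S^*)'(\zeta_a^*)(\eta_k-\eta_{k(a)})+O(|y|^2).
$$
Next, \eqref{average} gives $\omega_a^+=\omega_a\Gamma_p(\zeta_a)+O(|y_1|+|y|^2)$. It also gives
$$
\zeta_a^+=\sum_{k\in I_a}\alpha_kS_p(\eta_k)+\sum_{k\in I_a}(\alpha_k^+-\alpha_k)(S_p(\eta_k)-\zeta_a^*)=S_p(\zeta_a)+O(|y|^2).
$$
Thus $(\omega,\zeta)^+=T_m(\omega,\zeta)+O(|y_1|+|y|^2)$. Altogether $A(\alpha)$ is block lower triangular, and its diagonal blocks do not depend on $\alpha$. They are
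\begin{itemize}
\item the numbers $\Gamma^*(\eta_k^*)$, $k\in I_0$;
\item the matrices $(S^*)'(\zeta_a^*)$, each repeated $|I_a|-1$ times;
\item the matrix $T_m'(\omega^*,\zeta^*)$;
\item the matrices $(S^*)'(\eta_k^*)$, $k\in I_0$.
\end{itemize}
Blocks of the second and fourth kind occur only if $m<K$. By \eqref{ghost}, Lemma \ref{lem_dlr}, (R1) and (R2), all eigenvalues lie in $[0,1)\cup(1,\infty)$.

Lemma \ref{lem_speed} applies to \eqref{normal} with $A_t=A(\alpha^t)$, and shows that $y^t\to0$ linearly. By \eqref{normal} again, $\alpha^t$ converges linearly to some $\alpha^*$. This proves (a).

5) \emph{Almost every start.} In the coordinates $(\alpha,y)$ the matrix $T'(\theta^*)$ is block triangular, with diagonal blocks $I$ and $A(\alpha^*)$. We apply Theorem \ref{thm_saddle}, once with $Z=\Theta$, and once with $Z$ the set of positive $n\times K$ matrices with row sums one, $E$ the E step and $F$ the M step. For almost every start of either kind, $\theta^*$ is not an unstable fixed point. Then all eigenvalues of $A(\alpha^*)$ are below one, and Lemma \ref{lem_dlr} gives
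\begin{equation}\label{stable}
\nabla^2\ell_m(\omega^*,\zeta^*)\prec0,\qquad
\nabla^2\Gamma^*(\zeta_a^*)\prec0\;\mbox{ if }|I_a|\geq2,\qquad
\nabla^2\Gamma^*(\eta_k^*)\prec0\;\mbox{ if }k\in I_0.
\end{equation}
If $\varepsilon=0$, Lemma \ref{lem_nomax} forces $I_0=\emptyset$ and $|I_a|=1$ for all $a$. So $m=K$, which proves (c).

6) To prove (b), let $\theta\in\overline\Theta$ be close to $\theta^*$, and let $G=\sum_a\omega_a\delta_{\zeta_a}$ be formed from its coordinates. Then $G$ is close to $G^*$. By \eqref{ghost} we have $\Gamma_G(\eta_k)<1$ for $k\in I_0$. By \eqref{stable}, $\Gamma_G$ is concave on a fixed ball about $\zeta_a^*$ if $|I_a|\geq2$. So $\sum_{k\in I_a}\alpha_k\Gamma_G(\eta_k)\leq\Gamma_G(\zeta_a)$ for every $a$. Using $\log z\leq z-1$,
$$
\ell(\theta)-\ell_m(\omega,\zeta)\leq\sum_k\pi_k\Gamma_G(\eta_k)-1\leq s+(1-s)\sum_a\omega_a\Gamma_G(\zeta_a)-1=0.
$$
Finally $\ell_m(\omega,\zeta)\leq\ell_m(\omega^*,\zeta^*)=\ell(\theta^*)$ by \eqref{stable}.
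\end{proof}

\begin{remark}
All functions in Definition \ref{def_regular} are definable in the o-minimal structure $\R_{\exp}$ \cite{wilkie}. A definable null set has a null closure, and a countable definable set is finite \cite{dries}. So the regular samples contain an open set of full measure, and for each of them only finitely many mixing measures can occur as limits. The number of critical points has no bound in terms of $K$ and $d$ alone \cite{ADS}.
\end{remark}

\begin{remark}
The linear rate depends on the sample and is asymptotic. It is therefore compatible with the slow convergence of over-specified population EM \cite{dwivedi}. Likewise the maximum in (b) is only local, as must be expected from \cite{jin}. Initializations confined to a null set, for instance those with equal weights, are covered by (a), but not by (b) and (c).
\end{remark}

\section{Examples}\label{sect_examples}

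\begin{example}\label{ex_tied}
We show that Theorem \ref{thm_main} fails for a common unknown variance. Let $d=1$, $K=2$, with weights $\pi,1-\pi$, means $\mu_1,\mu_2$ and one variance $\sigma^2$. Standardize the sample to mean $0$ and variance $1$, and assume that $\kappa=\frac1n\sum_ix_i^3\neq0$. After one step the mixture has mean $0$ and variance $1$. With $\delta=\mu_1-\mu_2$, $u=\pi(1-\pi)$ and $b=1-2\pi$, this means
$$
\mu_1=(1-\pi)\delta,\qquad\mu_2=-\pi\delta,\qquad\sigma^2=1-u\delta^2.
$$
The log-odds of the first responsibility $r(x)$ are $\log\frac\pi{1-\pi}+\delta(x-\frac12b\delta)/\sigma^2$. Hence
$$
r(x)=\pi+u\delta x+\tfrac12ub\,\delta^2(x^2-1)+O(\delta^3).
$$
Since $\pi^+=\frac1n\sum_ir(x_i)$ and $\pi^+(1-\pi^+)\delta^+=\frac1n\sum_ix_ir(x_i)$, we obtain
$$
\pi^+=\pi+O(\delta^3),\qquad\delta^+=\delta+\tfrac12b\kappa\,\delta^2+O(\delta^3),
$$
locally uniformly in $\pi\in(0,1)$.

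Choose a compact interval of weights on which $b\kappa<0$. For $\pi$ in this interval and small $\delta>0$, the decrement $\delta-\delta^+$ is positive and of exact order $\delta^2$, and $|\pi^+-\pi|=O(\delta)(\delta-\delta^+)$. So if $\pi^0$ is in the middle third of the interval and $\delta^0>0$ is small, then $\pi^t$ moves by $O((\delta^0)^2)$ in total and converges, while $\delta^t$ is of exact order $1/t$. The starts whose first iterate satisfies these conditions contain a non-empty open subset of the full parameter space.

The limit is the single Gaussian fit, and it is not a local maximum. Indeed, the mixture has third cumulant $ub\delta^3$, and its higher cumulants are $O(\delta^4)$. Its density is therefore $\mathcal N(x;0,1)\big(1+\frac16ub\delta^3(x^3-3x)+O(\delta^4)\big)$. Thus
$$
\ell(\pi,\delta)-\ell(\pi,0)=\tfrac16ub\kappa\,\delta^3+O(\delta^4),
$$
which takes both signs. By Corollary \ref{cor_saddle}, such a saddle point cannot be strict.
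\end{example}

\begin{example}
Exceptional samples must be excluded in (a). Let $d=1$, $K=2$, $\varepsilon=0$, with separate variances. Take a sample which is symmetric about $0$, with second moment $1$ and fourth moment $\kappa_4>3$. Start with equal weights, means $\pm\mu$ and both variances equal to $1-\mu^2$. This form is preserved, and
$$
\mu^+=\frac1n\sum_ix_i\tanh\frac{\mu x_i}{1-\mu^2}=\mu-\Big(\frac{\kappa_4}3-1\Big)\mu^3+O(\mu^5).
$$
For small $\mu^0>0$, the mean $\mu^t$ is of exact order $t^{-1/2}$. Sub-linear behavior of this type is familiar from population EM \cite{dwivedi}.
\end{example}

\begin{example}
Exceptional starts must be excluded in (c), because by \eqref{T} two equal components remain equal. The hypothesis $\varepsilon=0$ is needed as well. Let $\Pi=0$, and suppose the sample has diameter $\Delta<\sqrt\varepsilon$. Then $S_p'=C/\varepsilon$ has norm at most $\Delta^2/\varepsilon<1$, for all $p$ and at every point. So all components merge, from every start. In accordance with (b), the limit is then a non-isolated maximum.
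\end{example}

\end{document}
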